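\documentclass[11pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\ad}{\overline{d}}

\begin{document}

\title{A short proof that edge-ordered graphs have\\ nearly-linear monotone paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
If the edges of $K_n$ are ordered arbitrarily, how long must the longest monotone path be? The best known lower bound for this 1971 problem of Chv\'atal and Koml\'os is $n/2^{O(\sqrt{\log n\log\log n})}$, due to Buci\'c, Kwan, Pokrovskiy, Sudakov, Tran and Wagner. We give a short, elementary and self-contained proof of their theorem, and of its extension to graphs of given average degree. The proof also yields the stronger bound $\Omega(n/\log^8 n)$.
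\end{abstract}

\section{Introduction}

A graph is \emph{edge-ordered} if it comes with a total order $<$ on its edges. A path $v_0v_1\dots v_p$ in such a graph is \emph{increasing} if $v_0v_1<v_1v_2<\dots<v_{p-1}v_p$, and \emph{monotone} if it or its reverse is increasing. The \emph{altitude} $f(G)$ of a graph $G$ is the largest $k$ for which $G$ has a monotone path of length $k$ however its edges are ordered.

The problem of determining $f(K_n)$ was raised by Chv\'atal and Koml\'os~\cite{CK} in 1971. Graham and Kleitman~\cite{GK} showed that $\Omega(\sqrt n)\le f(K_n)\le 3n/4$, and the upper bound was later lowered to $(1/2+o(1))n$ by Calderbank, Chung and Sturtevant~\cite{CCS}. The lower bound stood until Milans~\cite{Mil} raised it to $\Omega((n/\log n)^{2/3})$. Building on his method, Buci\'c, Kwan, Pokrovskiy, Sudakov, Tran and Wagner~\cite{BKPSTW} obtained the nearly-linear bound $n/2^{O(\sqrt{\log n\log\log n})}$. To our knowledge theirs is the only previous proof of a nearly-linear bound. Here we give a much shorter argument, which loses only a polylogarithmic factor.

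\begin{theorem}\label{thm:complete}
We have $f(K_n)=\Omega(n/\log^8 n)$.
\end{theorem}

The same problem has been studied for a general graph $G$ with $n$ vertices and average degree $d\ge 2$. R\"odl~\cite{Rod} showed that $f(G)=\Omega(\sqrt d)$, and the main result of~\cite{BKPSTW} in its general form is that
\begin{equation}\label{eq:old}
f(G)\ge \frac{d}{2^{O(\sqrt{\log d\log\log n})}}.
\end{equation}
We prove the following bound, which contains Theorem~\ref{thm:complete} as the case $d=n-1$.

\begin{theorem}\label{thm:general}
Every graph $G$ with $n\ge 2$ vertices and average degree $d$ satisfies
\[
f(G)\ge \frac{d}{2\lceil 140\log n\rceil^{8}}.
\]
\end{theorem}

\noindent This implies~\eqref{eq:old} for all $d\ge2$. Indeed, Theorem~\ref{thm:general} and the trivial bound $f(G)\ge 1$ give, for an absolute constant $C$,
\[
\log\big(d/f(G)\big)\le\min\{\log d,\;C\log\log n\}\le\sqrt{C\log d\log\log n}.
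\]

The proof in~\cite{BKPSTW} combines an analysis of how Milans' height tables change under deletions, a regularisation lemma, and two lemmas for connecting a path to a given edge by a short trail. We need none of these, but we do borrow three ideas. Reserving the largest edges at each vertex in order to extend paths is due to R\"odl~\cite{Rod} (see~\cite[Section~2]{Mil}). Deleting the vertices of a path and bounding the resulting damage is due to Milans~\cite{Mil}. Spreading this damage over the many edges that can be reached in two steps is the idea behind~\cite[Lemma~3.3]{BKPSTW}. The main new point is that we work directly with the length of the longest increasing path ending with each edge, and control the damage simply by passing to an extremal subgraph.

\medskip
\noindent{\bf Structure of the paper and the proof:} In Section~\ref{sec:stability} we discard a few edges so that deleting vertices has little total effect on the lengths of increasing paths. In Section~\ref{sec:levels} we use this to give most edges a \emph{level}, which along a suitable increasing path rises by almost the length of that path. In Section~\ref{sec:proof} we keep either the lower or the upper half of the levels. This retains about half of the edges and roughly halves the length of the longest increasing path, and Theorem~\ref{thm:general} follows quickly. Section~\ref{sec:remarks} contains some concluding remarks, including a bound that does not depend on $n$.

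\medskip
\noindent{\bf Notation:} Graphs are finite and simple. All subgraphs are spanning and inherit the edge-ordering. In particular, for a vertex set $U$, the graph $H-U$ is obtained from $H$ by deleting the edges that meet $U$. We write $\ad(H)$ for the average degree of $H$, and $\ell(H)$ for the maximum length of an increasing path in $H$. The length $|P|$ of a path $P$ is its number of edges, and a single vertex counts as an increasing path of length $0$. Logarithms are to base $2$.

\section{A stability lemma}\label{sec:stability}

For an edge $e$ of an edge-ordered graph $H$, let $\ell_H(e)$ be the maximum length of an increasing path in $H$ whose last edge is $e$. If $e\notin E(H)$, we set $\ell_H(e)=0$. Deleting edges from $H$ cannot increase any of these numbers. The next lemma finds a large subgraph in which it cannot decrease them much either.

\begin{lemma}\label{lem:stability}
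Let $k,q\ge 1$, and let $G$ be an edge-ordered graph with $\ell(G)\le k$. Then $G$ has a subgraph $H$ with $|E(H)|\ge(1-1/q)|E(G)|$ such that, for every $U\subseteq V(G)$,
\begin{equation}\label{eq:stability}
\sum_{e\in E(H)}\big(\ell_H(e)-\ell_{H-U}(e)\big)\le qk\sum_{u\in U}\deg_G(u).
\end{equation}
\end{lemma}

\begin{proof}
Choose a subgraph $H$ maximising
\[
\Phi(H)=qk|E(H)|-\sum_{e\in E(H)}\ell_H(e).
\]
Then $qk|E(H)|\ge\Phi(H)\ge\Phi(G)\ge(q-1)k|E(G)|$, so $H$ has enough edges. The inequality $\Phi(H)\ge\Phi(H-U)$ says that the left-hand side of~\eqref{eq:stability} is at most $qk$ times the number of edges of $H$ meeting $U$, which proves~\eqref{eq:stability}.
\end{proof}

\section{Levels}\label{sec:levels}

If we could concatenate increasing paths without creating repeated vertices, then $\ell_H(e)$ would grow by about one at each step of an increasing path. The following lemma, which is the core of the proof, shows that something close to this is true once a few more edges are discarded. We call $h(e)$ the \emph{level} of $e$.

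\begin{lemma}\label{lem:levels}
Let $q\ge2$ be an integer, let $k\ge1$ be real, and put $s=k/q^2$. Let $G$ be an edge-ordered graph with $\ell(G)\le k$ and average degree $d\ge q^8k$. Then there are a subgraph $G'$ with $\ad(G')\ge(1-25/q)d$ and a function $h\colon E(G')\to\{s,2s,\dots,q^2s\}$ such that the following hold for every increasing path $v_0\dots v_p$ in $G'$, with $p\ge 1$ and edges $e_i=v_{i-1}v_i$.
\begin{enumerate}
\item[(a)] We have $h(e_1)\le h(e_2)\le\dots\le h(e_p)$.
\item[(b)] If $\deg_G(v_i)\le2\deg_G(v_0)$ for all $i<p$, then $h(e_p)-h(e_1)\ge(1-4/q)p-s$.
\end{enumerate}
\end{lemma}

We will use a simple observation. It holds because each endpoint of the last edge of a path is either its last or its second-to-last vertex.

\begin{observation}\label{obs:end}
If $v$ is an endpoint of an edge $e$ of an edge-ordered graph $F$, then $F$ has an increasing path of length at least $\ell_F(e)-1$ which ends at $v$ and has no edge larger than $e$.
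\end{observation}

\begin{proof}[Proof of Lemma~\ref{lem:levels}]
Let $n=|V(G)|$. All degrees below are taken in $G$. Let $H$ be the subgraph given by Lemma~\ref{lem:stability}. For $e\in E(H)$, define $h(e)$ by rounding $\ell_H(e)$ up to a multiple of $s$. Since $1\le\ell_H(e)\le k$, this is one of the $q^2$ permitted levels. For each vertex $v$, let
\[
m(v)=\left\lceil\frac{\deg(v)+d}{q^3}\right\rceil .
\]
As $d/q^3>k\ge 1$, we have $m(v)>k$ and $\sum_v m(v)\le 3dn/q^3=6|E(G)|/q^3$.

To \emph{trim} a subgraph $F$ of $H$, we do the following. For each vertex $v$ and each level, consider the edges of $F$ at $v$ with that level, and mark the $m(v)$ smallest and the $m(v)$ largest of them (all of them, if there are too few). Then delete all marked edges. This removes at most $2q^2\sum_v m(v)\le 12|E(G)|/q$ edges. If an edge $e$ at $v$ survives, then among the edges of $F$ at $v$ with level $h(e)$, at least $m(v)$ are smaller than $e$ and at least $m(v)$ are larger.

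Trim $H$ to obtain $H'$, and trim $H'$ to obtain $G'$. (The levels are not recomputed.) Then $\ad(G')\ge(1-25/q)d$, as required.

\begin{claim}\label{claim:extend}
Let $v$ be an endpoint of $e\in E(G')$, and let $Q$ be an increasing path in $H$ which ends at $v$ and has no edge larger than $e$. Then $h(e)\ge|Q|+1$.
\end{claim}

\begin{proof}
At least $m(v)>k$ edges of $H$ at $v$ have level $h(e)$ and are larger than $e$. Since $Q$ has at most $k$ vertices other than $v$, one of these edges, say $e'$, leads to a vertex outside $Q$. It extends $Q$ to an increasing path, so $h(e)=h(e')\ge\ell_H(e')\ge|Q|+1$.
\end{proof}

To prove (a), let $1\le i<p$. By Observation~\ref{obs:end}, $H$ has an increasing path of length at least $\ell_H(e_i)-1$ which ends at $v_i$ and has no edge larger than $e_i$. Claim~\ref{claim:extend} then gives $h(e_{i+1})\ge\ell_H(e_i)$. As $h(e_{i+1})$ is a multiple of $s$, it follows that $h(e_{i+1})\ge h(e_i)$.

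To prove (b), let $U=\{v_0,\dots,v_{p-1}\}$. We look for a long increasing path that arrives at $v_0$ before $e_1$ and avoids the rest of $U$. Let $S$ be the set of edges $g\in E(H)$ of level $h(e_1)$ having an endpoint $u$ such that
\begin{equation}\label{eq:twosteps}
uv_0\in E(H)\qquad\text{and}\qquad g<uv_0<e_1 .
\end{equation}
Since $e_1$ survived the second trimming, there are at least $m(v_0)$ vertices $u$ for which $uv_0$ is an edge of $H'$ of level $h(e_1)$ that is smaller than $e_1$. Each such edge survived the first trimming, so each such $u$ lies in at least $m(u)\ge d/q^3$ edges of $S$. This counts every edge at most twice, so
\[
|S|\ge\frac{m(v_0)\,d}{2q^3}\ge\frac{\deg(v_0)\,d}{2q^6}.
\]
The degrees of the vertices in $U$ sum to at most $2p\deg(v_0)$, and every term on the left-hand side of~\eqref{eq:stability} is nonnegative. Hence some $g\in S$ satisfies
\[
\ell_H(g)-\ell_{H-U}(g)\le\frac{2qkp\deg(v_0)}{|S|}\le\frac{4q^7kp}{d}\le\frac{4p}{q}.
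\]
Since $\ell_H(g)\ge h(g)-s=h(e_1)-s$, we obtain
\begin{equation}\label{eq:survivor}
\ell_{H-U}(g)\ge h(e_1)-s-4p/q .
\end{equation}

Next, $H$ has an increasing path $Q$ of length at least $\ell_{H-U}(g)$ which ends at $v_0$, contains no other vertex of $U$, and uses only edges smaller than $e_1$. Indeed, if $g$ meets $U$ then $\ell_{H-U}(g)=0$, and the single vertex $v_0$ will do. Otherwise, take $u\in g$ as in~\eqref{eq:twosteps}, apply Observation~\ref{obs:end} to $u$ and $g$ in $H-U$, and append the edge $uv_0$.

Following $Q$ by $e_1,\dots,e_{p-1}$ gives an increasing path of length $|Q|+p-1$ which ends at $v_{p-1}$ and uses only edges smaller than $e_p$. By Claim~\ref{claim:extend} and~\eqref{eq:survivor},
\[
h(e_p)\ge|Q|+p\ge h(e_1)-s+(1-4/q)p. \qedhere
\]
\end{proof}

\section{Halving the longest increasing path}\label{sec:proof}

The degree condition in Lemma~\ref{lem:levels}(b) costs very little, because every path splits into at most $\log n$ pieces that satisfy it. This is why we need no regularisation.

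\begin{lemma}\label{lem:halving}
Let $G$ be an edge-ordered graph with $n$ vertices and at least one edge, and let $q\ge\max\{2,\log n\}$ be an integer. If $\ad(G)\ge q^8\ell(G)$, then $G$ has a subgraph $F$ with
\[
\ad(F)\ge\frac{1-25/q}{2}\,\ad(G)\qquad\text{and}\qquad \ell(F)\le\frac{1+10/q}{2}\,\ell(G).
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:levels} with $k=\ell(G)$. Split the edges of $G'$ according to whether their level lies in $(0,k/2]$ or in $(k/2,k]$, and let $F$ consist of a class containing at least half of them. Then $F$ has the required average degree.

Let $P$ be an increasing path in $F$, of length $p$ with $1\le p\le k$. Cut $P$ greedily into consecutive edge-disjoint pieces: a piece starting at $v$ runs until it first reaches a vertex $w$ with $\deg_G(w)>2\deg_G(v)$, or until $P$ ends. By induction, the $j$th piece starts at a vertex of degree at least $2^j-1$. So there are at most $\log n\le q$ pieces.

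Each piece satisfies the condition in Lemma~\ref{lem:levels}(b), and by (a) the level does not decrease between one piece and the next. On the other hand, the level rises by at most $k/2$ along the whole of $P$. Summing over the pieces, we get
\[
\frac k2\ge\Big(1-\frac4q\Big)p-q\cdot\frac{k}{q^2}\ge p-\frac{5k}{q},
\]
that is, $p\le(1+10/q)k/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We may assume that $d>0$. Fix an edge-ordering of $G$, and let $q=\lceil140\log n\rceil$ and $\delta=1/\log n$. Among the subgraphs of $G$ with at least one edge, choose $H$ maximising
\[
\rho(H)=\frac{\ad(H)}{\ell(H)^{1+\delta}}.
\]
Suppose that $\rho(H)\ge q^8$. Then Lemma~\ref{lem:halving} applies to $H$. The resulting subgraph $F$ has at least one edge, and $\ell(F)\le\ell(H)/\sqrt2$ because $q\ge140$. Therefore
\[
\frac{\rho(F)}{\rho(H)}\ge\frac{1-25/q}{1+10/q}\cdot2^{\delta/2}\ge\Big(1-\frac{35}{q}\Big)2^{\delta/2}\ge\Big(1-\frac\delta4\Big)2^{\delta/2}>1,
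\]
where the last step uses that $2^{-x}<1-x/2$ for $0<x<1$. This contradicts the choice of $H$. So $\rho(G)\le\rho(H)<q^8$, and since $\ell(G)^\delta\le n^\delta=2$, we conclude that $d<2q^8\ell(G)$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Neither~\eqref{eq:old} nor Theorem~\ref{thm:general} gives any information when $n$ is huge compared with $d$, and it was asked in~\cite{BKPSTW} whether R\"odl's bound $\Omega(\sqrt d)$ can be improved in that range. Applying Lemma~\ref{lem:levels} in both directions shows that it can. This also gives a second derivation of~\eqref{eq:old}.

\begin{proposition}
Every graph $G$ with average degree $d\ge2$ satisfies $f(G)\ge d/2^{O(\sqrt{\log d})}$.
\end{proposition}

\begin{proof}
Fix an integer $q\ge100$. We show by induction on $t\ge0$ that if $G$ is an edge-ordered graph and $k$ is a real number with $\ell(G)\le k<q^t$, then $\ad(G)\le12^tq^8k$. This is trivial if $G$ has no edges, and in particular if $t=0$. So we may assume that $t\ge 1$, $k\ge1$ and $\ad(G)\ge q^8k$.

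Apply Lemma~\ref{lem:levels} to the given ordering and to its reverse, obtaining level functions $h$ and $h^*$. Both are defined on at least $(1-50/q)|E(G)|\ge|E(G)|/2$ edges, and $h-h^*$ takes fewer than $2q^2$ values. So $h-h^*$ is constant on some subgraph $F$ with $\ad(F)\ge\ad(G)/(4q^2)$.

Let $P$ be an increasing path in $F$. By (a), $h$ is nondecreasing and $h^*$ is nonincreasing along $P$, so both are constant on $P$. Split $P$ at a vertex $v$ whose degree in $G$ is largest among the vertices of $P$, and read both parts starting from $v$. Applying (b) with $h$ to the later part and with $h^*$ to the earlier part, we see that each has length at most $(k/q^2)/(1-4/q)$. Thus $\ell(F)\le3k/q^2<q^{t-1}$, and the induction hypothesis gives
\[
\ad(G)\le4q^2\,\ad(F)\le4q^2\cdot12^{t-1}q^8\cdot\frac{3k}{q^2}=12^tq^8k .
\]

Finally, take $t=\lceil\sqrt{\log d}\,\rceil$ and $q=100\cdot2^t$, so that $q^t>d$. For any edge-ordering of a graph $G$ with average degree $d$, either $\ell(G)\ge d$, or the statement above with $k=\ell(G)$ gives $\ell(G)\ge d/(12^tq^8)=d/2^{O(\sqrt{\log d})}$.
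\end{proof}

We have not tried to optimise the exponent $8$ in Theorem~\ref{thm:general}. It would be interesting to know whether $\log n$ can be replaced by $\log d$ there. The main question, whether $f(K_n)=\Omega(n)$, remains open.

\end{document}
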